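\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\mer{{\mathfrak m}}
\newcommand\lon{{\mathfrak l}}
\newcommand\Alt{{\cal A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\LARGE\bf Boundary slopes and nonorientable, incompressible surfaces for alternating knots}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

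\begin{quotation}
ABSTRACT. For every $n$ we construct a hyperbolic alternating knot with $O(n)$ crossings which has all fractions $p/q$ with $|p|,q\le 2^n$ as boundary slopes. Every nonzero even integer in this range is the slope of a nonorientable, incompressible, $\partial$-incompressible spanning surface. Exponential growth is the most that normal surface theory allows. The main tool is a coloring of diagrams by matrices, which can be transferred from any link to an alternating knot.
\end{quotation}

\section{Introduction}

This paper determines how large and how numerous the boundary slopes of a knot with $c$ crossings can be. The answer is exponential in $c$, and it is attained by alternating knots (Theorem~\ref{main}). We get the surfaces from actions on trees, following Culler and Shalen \cite{C-S}, and we build the actions in the spirit of Johnson and Livingston \cite{J-L}. First we construct a link whose dihedral representations carry out the Euclidean algorithm in logarithmically many steps. Then we turn this link into an alternating knot without losing the representations.

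A knot has finitely many boundary slopes \cite{H}. In the classifications of Hatcher and Thurston \cite{H-T}, of Floyd and Hatcher \cite{F-H} and, for nonorientable surfaces, of Przytycki \cite{P}, a surface is given by an edge-path, and its slope is a sum of bounded terms, one for each edge. Every rational number is a boundary slope of some Montesinos knot \cite{H-O}. Ichihara and Mizushima \cite{I-M} proved that the finite slopes of a Montesinos knot lie in an interval of length $2c$, and conjectured the same for all knots. This bound is known to fail for alternating knots (see Howie \cite{Ho}). The closest earlier result is that of Ishikawa, Mattman, Namiki and Shimokawa \cite{IMNS}: for alternating knots, the ratio of the length of this interval to $c$ is unbounded. We know of no earlier examples with more than polynomial growth.

Manifolds and surfaces are smooth. We make no attempt to optimize constants.

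\begin{definition}\rm
Let $K\subset S^3$ be a nontrivial knot with exterior $E$, meridian $\mer$ and preferred longitude $\lon$. Let $S\subset E$ be a connected, properly embedded surface, orientable or not, whose boundary is nonempty and essential in $\partial E$.
\begin{enumerate}
\item[(a)] $S$ has {\it slope} $p/q$ if its boundary curves are parallel to $\mer^p\lon^q$. The {\it height} of a reduced fraction $p/q$ is $\max(|p|,|q|)$.
\item[(b)] $S$ is {\it incompressible} if every disk $D\subset E$ with $D\cap S=\partial D$ has boundary contractible in $S$. It is {\it $\partial$-incompressible} if, whenever the boundary of a disk $D$ consists of two arcs $\alpha=D\cap S$ and $\beta=D\cap\partial E$, the arc $\alpha$ is parallel to $\partial S$ in $S$.
\item[(c)] A {\it boundary slope} of $K$ is the slope of an orientable, incompressible, $\partial$-incompressible surface.
\item[(d)] $S$ is a {\it spanning surface} if $\partial S$ is a single curve of integral slope. This slope is always even, and it is $0$ if $S$ is orientable.
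\end{enumerate}
\end{definition}

\section{Realization theorems}

In this section we prove the main theorem. We begin with colorings of link diagrams and the surfaces which they produce.

For $d\ge1$ let $F_d=\C((t^{1/d}))$, with the $t$-adic absolute value, so that $|t|<1$. Let $G=PGL_2(F_d)$. For $x\in\frac1d\Z$ put $\mu^x=\diag(t^x,1)$, and write $\mu=\mu^1$. The centralizer of $\mu$ in $G$ is the diagonal subgroup, which is abelian.

\begin{definition}\label{coloring}\rm
\begin{enumerate}
\item[(a)] A {\it color} is a conjugate of $\mu$ in $G$. A {\it coloring over $F_d$} of an oriented link diagram assigns colors to its arcs so that the Wirtinger relations hold. That is, a strand colored $a$ which passes under an arc colored $x$, at a crossing of sign $\varepsilon$, emerges with the color $b=x^{-\varepsilon}ax^{\varepsilon}$.
\item[(b)] For every color $a$ choose $g_a\in G$ with $a=g_a\mu g_a^{-1}$. The {\it weight} of the crossing in (a) is the diagonal element $g_a^{-1}x^{\varepsilon}g_b\,\mu^{-\varepsilon}$. Let $\Lambda$ be the product of the weights of all crossings.
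\end{enumerate}
\end{definition}

A coloring is thus a representation of the link group which takes meridians to colors. The quantity $\Lambda$ is a familiar one (compare \cite{E}). Along each component the weights telescope, which gives the following description. Take the image of the blackboard longitude of each component, and conjugate it so that the corresponding meridian becomes $\mu$. Multiply the results, and divide by $\mu^w$, where $w$ is the writhe of the diagram.

Equivalently, one multiplies the conjugated images of the longitudes cut out by a Seifert surface of the whole link. So $\Lambda$ depends neither on the $g_a$ nor on the diagram. It is multiplicative for split unions, and it equals $1$ for a constant coloring. For a knot it is the image of $\lon$ when $\mer\mapsto\mu$.

The next statement is a form of the Stallings--Culler--Shalen construction \cite{C-S}. We give the proof because we need it for one-sided surfaces too. We write $A_K(L,M)$ for the $A$-polynomial \cite{CCGLS}, with the factor $L-1$ included. Divisibility is always meant up to monomials.

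\begin{proposition}\label{tree}
Suppose that a nontrivial knot $K$ has a coloring over $F_d$ with $\Lambda=\mu^{-s}$, where $s=p/q$ in lowest terms.
\begin{enumerate}
\item[(a)] $s$ is a boundary slope of $K$, and one of $M^pL^q\pm1$ divides $A_K$.
\item[(b)] If $d=1$, then $K$ has an incompressible, $\partial$-incompressible spanning surface of slope $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\mer\mapsto\mu$ and $\lon\mapsto\mu^{-s}$. The group $G$ acts on the Bruhat--Tits tree $T$ of $F_d$, possibly with inversions \cite{Se}. There is a line $T_0\subset T$ which each $\mu^x$ translates by $dx$ edges. Let $\Pi$ be the boundary plane of the universal cover $\tilde E$ which is invariant under $\mer$ and $\lon$. Map $\Pi$ onto $T_0$ by an equivariant affine map. Since $T$ is contractible, this extends to an equivariant map $f:\tilde E\to T$.

In case (a) let $X\subset T$ consist of the points at distance $\frac14$ from a vertex. In case (b) let $X$ consist of the midpoints of edges. We may take $f$ transverse to $X$. Then $f^{-1}(X)$ covers a properly embedded surface $S_0\subset E$, whose boundary consists of curves of slope $s$. In case (a), $S_0$ is co-oriented toward the nearest vertex, so it is orientable. In case (b), $s$ is an integer and $\mu$ permutes the points of $X\cap T_0$ transitively, so $\partial S_0$ is a single curve.

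Take a component of $S_0$ with nonempty boundary. As long as it is compressible, compress it and keep a component with nonempty boundary. The Euler characteristic increases at each step, so we end with an incompressible surface $S$. A proper arc in $S$ can be pushed off the disks added in the compressions. Hence it is homotopic, relative to its ends, to an arc in $S_0$. So $f$ has the same value at the two ends of any of its lifts.

Let $D$ be a disk whose boundary consists of arcs $\alpha=D\cap S$ and $\beta=D\cap\partial E$. The arc $\beta$ lies in one of the annuli into which $\partial S$ cuts $\partial E$. If it crossed that annulus, its lift to $\Pi$ would join two different level lines of $f$. This is impossible, as $\beta$ is homotopic to $\alpha$. So $\beta$ cuts a disk off the annulus. Add this disk to $D$ and push the result into the interior of $E$. Incompressibility of $S$ now shows that $\alpha$ is parallel to $\partial S$. Thus $S$ is $\partial$-incompressible.

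Finally, represent the colors by matrices with eigenvalues $t^{1/2}$ and $t^{-1/2}$. This lifts the representation to $SL_2(F_{2d})$. The eigenvalues of $\mer$ and $\lon$ on the first basis vector satisfy $M^2=t$ and $L^2=t^{-s}$, so $M^pL^q=\pm1$. Since $M$ is transcendental over $\C$, the pair $(L,M)$ is a generic point of this curve. The curve is therefore a component of $\{A_K=0\}$.
\end{proof}

Every color $a$ is represented by a unique matrix of the form
$$a=\frac{t+1}{2}\,I+\frac{t-1}{2}\,\hat a,\qquad \tr\hat a=0,\quad \hat a^2=I,$$
and every matrix of this form is a color.

\begin{definition}\rm
Put $\langle a,b\rangle=\frac12\tr(\hat a\hat b)$ and $\kappa=-(t^2+1)/(t-1)^2$. Two colors $a,b$ are {\it neighbors} if $\langle a,b\rangle=\kappa$. They are {\it distant} if $|\langle a,b\rangle|>1$. Both relations are symmetric and invariant under conjugation.
\end{definition}

\begin{proposition}\label{algebra}
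The following hold over each $F_d$.
\begin{enumerate}
\item[(a)] Neighbors satisfy $aba=bab$ and $(ab)^3=1$ in $G$.
\item[(b)] For every finite set of colors there is a color distant from all of them.
\item[(c)] If $z$ is distant from $a$, then so are $zaz^{-1}$ and $z^{-1}az$.
\item[(d)] Two distant colors have a common neighbor.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For the normalized matrices,
$$\tr(ab)=\tfrac12(t+1)^2+\tfrac12(t-1)^2\langle a,b\rangle,$$
so neighbors have $\tr(ab)=t$. Also $\det(ab)=t^2$, and the Cayley--Hamilton theorem gives $(ab)^3=-t^3I$. It also gives $aba=\tr(ab)\,a-t\big((t+1)I-b\big)$. Therefore $aba-bab=(\tr(ab)-t)(a-b)=0$.

(b) Choose a basis whose first vector is not an eigenvector of any of the given colors. Let $\hat z=\left[\begin{smallmatrix}1&u\\0&-1\end{smallmatrix}\right]$. Then $\langle z,a\rangle=\hat a_{11}+\frac12u\,\hat a_{21}$, where $\hat a_{21}\ne0$ for each given color $a$. Take $|u|$ large.

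(c) We may assume that $z=\mu$. Then $e=\langle z,a\rangle=\hat a_{11}$ and $\hat a_{12}\hat a_{21}=1-e^2$. Hence
$$\langle a,z^{\pm1}az^{\mp1}\rangle=e^2+(1-e^2)\frac{t+t^{-1}}2=\frac{t+t^{-1}}2-e^2\,\frac{(t-1)^2}{2t}.$$
If $|e|>1$, this has absolute value $|e|^2/|t|>1$.

(d) Let $e=\langle a,b\rangle$ and $V=\hat a\hat b-eI$. Since $\hat a\hat b+\hat b\hat a=2eI$, the matrix $V$ is traceless, anticommutes with $\hat a$ and $\hat b$, and has square $(e^2-1)I$. Put
$$W=\frac{\kappa}{1+e}(\hat a+\hat b)+\nu V .$$
Then $\frac12\tr(W\hat a)=\frac12\tr(W\hat b)=\kappa$. The condition $W^2=I$ reads
$$(e\nu)^2=\frac{1-2\kappa^2/(1+e)}{1-e^{-2}} .$$
As $|\kappa|=1<|e|$, the right side is a power series with constant term $1$. So it has a square root in $F_d$, and the color $w$ with $\hat w=W$ is a common neighbor.
\end{proof}

We now describe three constructions. The first is a matrix version of Montesinos's move on $3$-colored diagrams \cite{Mo}.

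\begin{construction}\label{move}\rm
Take two parallel, equally directed arcs of a diagram and insert three half twists of the same sense between them. We call this a {\it $3$-move}.

Suppose that the colors $a,b$ of the two arcs are neighbors. Since $aba=bab$, three half twists return the pair $(a,b)$ to itself. So the coloring extends to the new diagram and is unchanged away from the twists. The new crossings have the same weights as the crossings of the trefoil obtained by closing up the twists. The longitude of this trefoil is $((ab)^3a^{-6})^{\pm1}=a^{\mp6}$. Thus $\Lambda$ is multiplied by $\mu^{\mp6}$, where the sign depends only on the sense of the twists.
\end{construction}

\begin{construction}\label{link}\rm
For $k\ge1$ we define an oriented link diagram $D_k$.
\begin{enumerate}
\item[(a)] Draw four vertical strands, numbered $1$ to $4$ from the left. Join $1$ to $2$ and $3$ to $4$ by caps, both at the top and at the bottom.

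Below the upper caps place $16$ {\it belts}, one after another. A belt is a small circle around strands $2$ and $3$. Going down, both strands pass first over it and then under it.

Below the belts place $k$ identical {\it floors}, each containing eight {\it rings} at different heights. A ring of type $(i;m,m')$ is a circle drawn between strands $i$ and $i+1$. Its left side makes $m$ half twists with strand $i$, and its right side makes $m'$ half twists with strand $i+1$. Here a half twist is counted as positive if the strand from the upper left passes over. The eight types are given by
$$i\in\{1,2\},\qquad (m,m')\in\{\pm(4,4),\ \pm(4,28)\}.$$
Call this diagram $B_k$. Orient the belts so that a strand going down under a belt colored $\mu$ has its color $a$ changed to $\mu^{-1}a\mu$.
\item[(b)] Replace every component of $B_k$ other than the belts by two parallel, oppositely oriented copies. Tie $256$ small right-handed trefoils in the first belt. The result is $D_k$.
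\end{enumerate}
The diagram $D_k$ is connected, it has $O(k)$ crossings, and no edge of its projection is a loop.
\end{construction}

\begin{construction}\label{alt}\rm
Let $D$ be a connected, oriented link diagram with $c\ge2$ crossings, in whose projection no edge is a loop. We define an alternating knot diagram $\Alt(D)$ in four steps.
\begin{enumerate}
\item[(1)] Add a parallel copy of $D$ which passes over $D$ wherever the two meet.
\item[(2)] Shade the faces in checkerboard fashion. Call a crossing {\it right} if its overpass, turned counterclockwise, sweeps out the shaded corners, and {\it wrong} otherwise. Two consecutive crossings on a strand are of the same kind exactly when the strand alternates between them.

Around every wrong crossing draw a small oriented circle passing over its four arms, and reverse the shading inside the circle. The old crossing becomes right. The two crossings of the circle with the old overpass are right, and the two with the old underpass are wrong. Now repeat this operation once more, for all the crossings which are wrong at this stage.
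\item[(3)] Each remaining wrong crossing is a half twist of two equally directed strands. Make a $3$-move of the opposite sense next to it and cancel a pair of crossings. This leaves two right crossings. The diagram is now alternating.
\item[(4)] As long as there is more than one component, choose a crossing of two different components. Choose a corner at it which is bounded by one incoming and one outgoing edge. Put three small circles in a row across this corner. Orient them so that consecutive members of the row (edge, three circles, edge) are equally directed where they face each other. This is possible because the two edges are oppositely directed and the number of circles is odd. Make a $3$-move between each two consecutive members, in the sense for which the new crossings are right.

Each of these four moves joins two different components. So the whole operation lowers the number of components by one.
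\end{enumerate}
Step (1) gives $4c$ crossings, and steps (2) and (3) replace a wrong crossing by $17$ crossings. So there are at most $68c$ crossings, and at most that many components, before step (4). Hence $\Alt(D)$ has at most $900c$ crossings, and at most $300c$ $3$-moves have been made.
\end{construction}

We can now state the main theorem.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. For every $n\ge1$ there is a hyperbolic alternating knot $K_n$ with at most $Cn$ crossings such that:
\begin{enumerate}
\item[(a)] every rational number $p/q$ of height at most $2^n$ is a boundary slope of $K_n$, and one of $M^pL^q\pm1$ divides its $A$-polynomial;
\item[(b)] every even integer $s$ with $0<|s|\le2^n$ is the slope of a nonorientable, incompressible, $\partial$-incompressible spanning surface of $K_n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{sharp}\rm
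The exponential order cannot be improved, by the following standard estimate, which we do not use in the proof. The exterior of a knot with $c$ crossings has a triangulation with $O(c)$ tetrahedra and one vertex on the boundary, in which $\mer$ and $\lon$ have weight $2^{O(c)}$. Every boundary slope is the slope of a vertex normal surface \cite{J-S}, and such a surface has $2^{O(c)}$ normal disks \cite{HLP}. So all boundary slopes have height $2^{O(c)}$.

Consequently, among knots with at most $c$ crossings, the largest finite boundary slope, the largest denominator and the largest number of slopes are all $2^{\Theta(c)}$. The same holds among alternating knots.
\end{remark}

The knot $K_n$ will be $\Alt(D_k)$, with $k$ proportional to $n$. The theorem rests on two propositions.

\begin{proposition}\label{circuit}
There is a constant $C_1$ such that, if $H\ge2$ and $k\ge C_1\log H$, then for every rational $s$ of height at most $H$ the diagram $D_k$ has a coloring over some $F_d$ with $\Lambda=\mu^s$. If $s$ is an even integer, one can take $d=1$.
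\end{proposition}

\begin{proposition}\label{transfer}
Let $D$ be as in Construction~\ref{alt}.
\begin{enumerate}
\item[(a)] $\Alt(D)$ represents a nontrivial prime alternating knot.
\item[(b)] There is an integer $j$ with $|j|\le300c$, independent of all colorings, with the following property. For every coloring of $D$ over $F_d$, with invariant $\Lambda$, there is a coloring of $\Alt(D)$ over the same field, with invariant $\mu^{6j}\Lambda$.
\end{enumerate}
\end{proposition}

\noindent Proof of Proposition~\ref{circuit}.

Let $\tau=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ and $\tau_c=\mu^c\tau\mu^{-c}$ for $c\in\Q$. In $G$ these elements are involutions. They invert $\mu$ and satisfy
$$\tau_c\tau_{c'}=\mu^{2(c-c')},\qquad \tau_c\tau_{c'}\tau_c=\tau_{2c-c'},\qquad \mu^{-1}\tau_c\mu=\tau_{c-1}.$$
Only finitely many indices $c$ will occur, and $d$ will be their common denominator.

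\medskip\noindent
{\it I. Labelling $B_k$.} We label the arcs of $B_k$ so that the Wirtinger relations hold. The belts get the labels $\mu^{\pm1}$ and the vertical strands get labels $\tau_c$. A ring is either {\it on}, with labels $\tau_c$, or {\it off}, with the label $1$. On the strands and on the rings which are on, this is Fox's coloring rule, and orientations play no role.

At a level between the belts and rings, let the four strands have indices $c_1,c_2,c_3,c_4$. Put
$$x=c_1-c_2,\qquad y=c_2-c_3 .$$
At the top we take $c_1=c_2=0$ and $c_3=c_4=-y$, with $y$ still to be chosen. Each belt and each ring will add the same number to $c_1$ and $c_2$, or to $c_2$ and $c_3$. So $c_4-c_3=x$ at every level, and the labelling closes up at the bottom exactly when $x=0$ there.

{\it Belts.} Label the overpassing arc of a belt by $\mu$. The belt passes under $\tau_{c_2}$ and $\tau_{c_3}$, whose product commutes with $\mu$, so its labelling closes up. Both $c_2$ and $c_3$ drop by $1$. Thus $x$ increases by $1$ and $y$ is unchanged. The blackboard longitude of the belt is $\mu^{2\eta y}$, where $\eta=\pm1$ is the same for all belts. Below the belts we have the vector $(x,y)=(16,y)$.

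{\it Rings.} A ring which is off changes nothing. Consider a ring of type $(i;m,m')$ which is on, with top arc labelled $\tau_e$. A positive half twist takes a pair of indices $(c,c')$ to $(2c-c',c)$, that is, it adds $c-c'$ to both. A negative one subtracts $c-c'$. So the left twist region adds $m(c_i-e)$ to its two indices, and the right one adds $m'(e-c_{i+1})$. The labelling of the ring closes up when these numbers agree, that is, for
\begin{equation}\label{e}
e=c_{i+1}+\frac{m}{m+m'}\,(c_i-c_{i+1}).
\end{equation}
Then $c_i$ and $c_{i+1}$ both increase by $r(c_i-c_{i+1})$, where $r=mm'/(m+m')$. For our types $r$ is $\pm2$ or $\pm\frac72$. Define the shears
$$P(r):(x,y)\mapsto(x+ry,y),\qquad Q(r):(x,y)\mapsto(x,y+rx).$$
The ring acts as $Q(r)$ if $i=1$, and as $P(-r)$ if $i=2$.

By switching on at most one ring in each floor, we can therefore apply any word of length at most $k$ in the eight {\it basic shears} $P(\pm2)$, $P(\pm\frac72)$, $Q(\pm2)$, $Q(\pm\frac72)$. We obtain a labelling of $B_k$ whenever such a word takes $(16,y)$ to a vector with first coordinate $0$.

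\medskip\noindent
{\it II. Coloring $D_k$.} Let $Z$ be a component of $B_k$ other than a belt. It does not cross itself. In each twist region it has $2$ or $14$ undercrossings. So its blackboard longitude $\lambda_Z$ is a product of powers of $\mu$ and of an even number of elements $\tau_c$. Hence $\lambda_Z$ is of the form $\mu^u$. If $Z$ is labelled by elements $\tau_c$, then $\lambda_Z$ commutes with one of them, and so $\lambda_Z=1$.

The colors $\left[\begin{smallmatrix}t&1\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}t&0\\2t&1\end{smallmatrix}\right]$ have quotient
$$\begin{bmatrix}t&1\\0&1\end{bmatrix}\begin{bmatrix}t&0\\2t&1\end{bmatrix}^{-1}=\begin{bmatrix}-1&1\\-2&1\end{bmatrix},$$
which is conjugate to $\tau$ over $\Q$. So over $F_1$ there are colors $a,b$ with $ab^{-1}=\tau$. Conjugating the pair, we can arrange $b^{-1}a=\tau$ instead, if the orientations of the two copies of $Z$ require it.

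Choose a base arc on $Z$. If its label is $\tau_c$, color its two copies by $\mu^ca\mu^{-c}$ and $\mu^cb\mu^{-c}$. If $Z$ is a ring which is off, color both copies by $\mu$. In either case a loop around the two copies has the label of the arc as its image.

Now follow $Z$. At each undercrossing conjugate both colors in the same way as the label is conjugated in $B_k$. The image of the loop around the two copies remains equal to the label. After a full turn the colors have been conjugated by $\lambda_Z$. This does not change them: in the first case $\lambda_Z=1$, and in the second $\lambda_Z$ commutes with $\mu$. A strand passing under both copies is conjugated just as in $B_k$. The labels $\mu^{\pm1}$ of the belts are already colors, as $\mu^{-1}=\tau\mu\tau^{-1}$. So, if we give each small trefoil a constant color, we get a coloring of $D_k$.

The two copies of $Z$ have blackboard longitudes $\lambda_Z$ and $\lambda_Z^{-1}$. These are trivial in the first case and cancel in the second. Every crossing outside the trefoils involves a doubled component, so these crossings have total writhe zero. Only the belts contribute, and $\Lambda=\mu^{32\eta y}$.

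A small trefoil is the result of a $3$-move between the belt and a small circle. We may color this circle by a neighbor of the color of the belt; one exists by Proposition~\ref{algebra}(b),(d). If we do so for $h$ of the trefoils, then
\begin{equation}\label{Lambda}
\Lambda=\mu^{32\eta y+6\eta' h},\qquad 0\le h\le256,
\end{equation}
where $\eta'=\pm1$ is a fixed sign.

\medskip\noindent
{\it III. Short words.} As $\frac12=2+2-\frac72$, every shear $P(r)$ or $Q(r)$ with $r\in\frac12\Z$ is a product of basic shears with the same letter. Let $\Delta(x,y)=(2x,y/2)$. It is the composition
\begin{align}\label{Delta}
(x,y)&\xrightarrow{P(-1)}(x-y,y)\xrightarrow{Q(1)}(x-y,x)\xrightarrow{P(1)}(2x-y,x)\\
&\xrightarrow{Q(-1/2)}(2x-y,y/2)\xrightarrow{P(2)}(2x,y/2).\nonumber
\end{align}
We have $P(4u+r)=\Delta P(u)\Delta^{-1}P(r)$ and $Q(4u+r)=\Delta^{-1}Q(u)\Delta\, Q(r)$. So for an integer $u$ the shears $P(u)$ and $Q(u)$ are words of length $O(\log(|u|+1))$. This is the usual distortion of unipotent elements in $SL_2(\Z[\frac12])$; compare \cite{LMR}.

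Let $s=p/q$ have height at most $H$. Take $y=\eta s/32$ and $h=0$. The vector $(16,y)$ is proportional to $(512q,\eta p)$. The Euclidean algorithm takes this vector to a coordinate axis by shears $P(u_i)$, $Q(u_i)$ with
$$\sum_i\log(|u_i|+1)=O(\log H).$$
If it ends at a vector $(x,0)$, apply $Q(1)$ and then $P(-1)$ to reach $(0,x)$. The whole word has length $O(\log H)$, and (\ref{Lambda}) gives $\Lambda=\mu^s$.

Now let $s$ be an even integer. Since $3$ is invertible modulo $256$, we can write $s=512\eta u+6\eta'h$, with $u\in\Z$ and $0\le h<256$. Take $y=16u$. We use a different word, which keeps all indices integral.

Suppose that we have reached a vector $(x,xu)$ with $x\in16\Z$ and $u\in\Z\setminus\{0\}$. Write $u=4u'+r$, where $|r|\le3$ and $|u'|\le|u|/4$. Applying $Q(-r)$ and then $\Delta$, we reach $(2x,2xu')$. After $O(\log H)$ such steps we reach a vector $(x,0)$, and we finish as before.

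It remains to check integrality. Each shear is carried out by rings which all leave the same coordinate fixed, and this coordinate is the difference $c_i-c_{i+1}$ in (\ref{e}). We apply $\Delta$ only to vectors in $16\Z^2$. In (\ref{Delta}) the fixed coordinates are $y$, $x-y$, $x$, $2x-y$ and $y/2$, so they are divisible by $8$. For the other shears the fixed coordinate is divisible by $16$. Since $m/(m+m')$ is $\frac12$ or $\frac18$, formula (\ref{e}) and the twisting rule give only integral indices. Hence $d=1$. \hfill$\Box$

\bigskip\noindent Proof of Proposition~\ref{transfer}.

(a) Call a projection {\it prime} if it is connected, has at least two crossings, and no two of its faces have two edges in common. In such a projection the four faces at a crossing are distinct. By Menasco's theorems \cite{Me}, an alternating knot diagram with prime projection represents a nontrivial prime knot. So it is enough to show that the projection of $\Alt(D)$ is prime.

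After step (1) the faces are the old faces of $D$, one strip for each edge of $D$, and one square for each crossing. Every edge separates a strip from an old face or from a square. The two old faces next to a strip are distinct, since they have opposite shading in $D$. The two squares next to it are distinct, since no edge of $D$ is a loop. So the projection is prime.

The later steps change the projection by two operations. The first, used in step (2), encircles a crossing. It creates four triangles, each of which shares one edge with an old face and one edge with each of two other triangles. The second replaces a crossing by two crossings bounding a bigon. The bigon shares one edge with each of two distinct old faces. Neither operation gives two old faces a new common edge, so both preserve primeness.

Step (3) consists of operations of the second kind. So does step (4): split off one new crossing in the chosen corner, expand it to a row of four, and expand each of these to a transverse row of three.

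\medskip
(b) Take a coloring of $D$. We carry it through the four steps.

In step (1) the copy is split from $D$. Give it the constant color $\mu$. This extends the coloring without changing $\Lambda$.

A circle added in step (2) is a split unknot, so it may be given any color. The colors inside it are conjugated, the colors outside are unchanged, and so is $\Lambda$. Let the underpass of a wrong crossing have colors $a_1,a_2$ outside the first circle. By Proposition~\ref{algebra}(b), we can give that circle a color $z$ distant from $a_1$ and $a_2$. Its two wrong crossings have overpass $z$, and their underpasses have colors $a_i$ and $z^{\pm1}a_iz^{\mp1}$. These two colors are distant by Proposition~\ref{algebra}(c). By Proposition~\ref{algebra}(d) they have a common neighbor $w_i$. Give the color $w_i$ to the second circle, drawn around this crossing.

At the end of step (2), the overpass of every wrong crossing is colored by a neighbor of one color of the underpass. It is then a neighbor of both, because they are conjugate by the color of the overpass. So Construction~\ref{move} applies to all the $3$-moves in step (3).

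In step (4) let the two edges have colors $a$ and $b$. Choose $z$ distant from both. Choose a common neighbor $w$ of $a$ and $z$, and a common neighbor $w'$ of $z$ and $b$. Color the three circles by $w,z,w'$. Construction~\ref{move} then applies to the four $3$-moves.

All the new colors are defined over $F_d$. Each $3$-move multiplies $\Lambda$ by $\mu^{\pm6}$, with a sign determined by the diagram alone. Take $j$ to be the sum of these signs. \hfill$\Box$

\bigskip\noindent Proof of Theorem~\ref{main}.

Let $k=C_3n$, where the integer $C_3$ is chosen below, and let $K_n$ be the knot with diagram $\Alt(D_k)$. It is alternating and has $O(n)$ crossings. The integer $j$ of Proposition~\ref{transfer} satisfies $|j|\le C_2k$, for an absolute constant $C_2$.

If $s$ has height at most $2^n$, then $-s-6j$ has height at most $H=2^n(1+6C_2k)$. Choose $C_3$ so large that
$$C_3n\ \ge\ C_1\log\big(2^n(1+6C_2C_3n)\big)\qquad\mbox{for all } n\ge1 .$$
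By Proposition~\ref{circuit}, $D_k$ has a coloring with $\Lambda=\mu^{-s-6j}$. It is defined over $F_1$ if $s$ is an even integer. By Proposition~\ref{transfer}, $K_n$ has a coloring over the same field with $\Lambda=\mu^{-s}$. Proposition~\ref{tree} now gives (a) and (b). The spanning surfaces in (b) are nonorientable because their slopes are not zero.

The knot $K_n$ is prime and alternating, so it is hyperbolic or a torus knot \cite{Me}. A torus knot has only two boundary slopes, and $K_n$ has more. Hence $K_n$ is hyperbolic. \hfill$\Box$

\section{Example of surfaces with large slope}

We follow one family of colorings in detail, to show where the exponential growth comes from.

\begin{example}\rm
Let a ring of type $(i;4,28)$ be entered with indices $c_i=8$ and $c_{i+1}=0$. Formula (\ref{e}) gives $e=1$. The left twist region adds $4\cdot7=28$ to its indices, and the right one adds $28\cdot1=28$. So the ring closes up, and the strands leave it with indices $36$ and $28$.

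Now take $y=64$. Below the belts the vector is $(16,64)$. Applying (\ref{Delta}) and then $P(-1)$, we get
\begin{align*}
(16,64)&\to(-48,64)\to(-48,16)\to(-32,16)\\
&\to(-32,32)\to(32,32)\to(0,32).
\end{align*}
The labelling closes up, and $\Lambda=\mu^{2048\eta}$.

A shear by $\pm1$ takes five rings, since $-1=3\cdot2-2\cdot\frac72$. A shear by $\pm\frac12$ takes three. So $\Delta$ takes $19$ floors. Starting from $y=\pm16\cdot4^\ell$, we apply $\Delta$ exactly $\ell$ times and then $P(\mp1)$. Thus $19$ more floors multiply the exponent of $\Lambda$ by $4$.

It follows that the alternating knot $K$ with diagram $\Alt(D_{19\ell+5})$ has $O(\ell)$ crossings and has incompressible, $\partial$-incompressible spanning surfaces with the two slopes
$$\pm512\cdot4^{\ell}-6j,\qquad j=O(\ell).$$
By the Gordon--Litherland formula \cite{G-L}, a spanning surface of slope $s$ has first Betti number at least $\frac12|s|-|\sigma(K)|$. The signature $\sigma(K)$ is $O(\ell)$. So every spanning surface with one of these slopes has genus exponential in the crossing number of $K$.
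\end{example}

\section{Alternating knots and the $A$-polynomial}

Proposition~\ref{transfer} applies to arbitrary colorings, not only to the dihedral ones used above. It shows that, up to a change of framing and a sign, being alternating puts no restriction on those factors of the $A$-polynomial which involve $L$.

\begin{corollary}
Let $K$ be a nontrivial knot with crossing number $c$. There are a prime alternating knot $K'$ with at most $900c$ crossings and an integer $j$ with the following property. For every irreducible factor $B(L,M)$ of $A_K$ which involves $L$, one of the polynomials $B(\pm LM^{-6j},M)$ divides $A_{K'}$.
\end{corollary}

\begin{proof}
Let $D$ be a minimal diagram of $K$, and let $K'$ be given by $\Alt(D)$. The function $M$ is not constant on the curve $B=0$. So a generic point $(L,M)$ of this curve consists of the peripheral eigenvalues of an $SL_2$-representation over a finite extension of $\C(M)$. By Puiseux's theorem this extension embeds in some $F_d$, with $M=t^{1/2}$. The representation then gives a coloring of $D$ with $\Lambda=\diag(L^2,1)$.

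By Proposition~\ref{transfer}, $K'$ has a coloring with invariant $\diag(L^2M^{12j},1)$. Its lift to $SL_2$ has peripheral eigenvalues $M$ and $\pm LM^{6j}$. We conclude as in Proposition~\ref{tree}.
\end{proof}

The punctured-torus bundles of \cite{F-H,P} and the $2$-bridge knot exteriors of \cite{H-T} contain no closed, orientable, incompressible surfaces other than boundary tori. Our construction gives no control over closed surfaces, and it leaves the following open.

\begin{question}
Can the boundary slopes still be exponentially large in the crossing number, for knots whose exteriors contain no closed, orientable, incompressible surface other than the boundary torus?
\end{question}

\end{document}
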